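\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Truncated Wigner Method for One-Dimensional Bose Gases\\
with More Modes than Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated Wigner approximation is usually trusted only when the number of
modes $M$ is smaller than the number of atoms $N$. We prove that this
restriction is unnecessary for a one-dimensional gas with contact interactions
in a time-dependent trap or lattice. At fixed nonlinearity, system size and
evolution time, normalized number-conserving correlation functions of projected
mode amplitudes are reproduced with an error $O((\ln M)^{24}/N^2)$, for $M$ up
to $\exp(cN^{1/12})$. The initial atom number may be fluctuating or fixed. As
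applications we bound the error of the computed atom number squeezing and show
that the method reproduces the continuum Lieb--Liniger dynamics beyond
Bogoliubov order.
\end{abstract}

\maketitle

\section{Introduction}

The truncated Wigner approximation (TWA) replaces the evolution of a Bose field
by an ensemble of solutions of the Gross--Pitaevskii equation (GPE), with half a
quantum of noise added to every mode \cite{steel,sinatra,blakie}. Ruostekoski
and Martin \cite{rm} set out the method for one-dimensional (1d) traps, together
with a projection technique for extracting normally ordered correlations
\cite{isella}. They observe that 1d simulations are less sensitive to the vacuum
modes than those in higher dimensions, and support the method with examples
rather than an error estimate.

The accepted validity conditions do not reflect this robustness. They require
fewer modes than atoms \cite{sinatra,blakie}, or a density of real atoms well
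above that of the vacuum noise \cite{norrie}. The expansions behind them
\cite{sinatra,polk} are made at fixed $M$. For $M\gg N$ the noise carries almost
all of the norm of the classical field, and it is not evident that such an
expansion has any meaning.

Here we show that in 1d the small parameter $M/N$ can be replaced by
$(\ln M)^{12}/N$, and that the error is at most of the order of its square. To
our knowledge this is the first error bound for the TWA with contact
interactions that allows $M\gg N$.

The reason for the result is that the noise, although large in norm, is small in
each Fourier mode. Its total norm only rotates the global phase. The remaining
collisions carry oscillating factors $e^{2ipqt}$ with $pq\ne0$, and their sum
grows only as a power of $\ln M$. We first specify the sampling and the
observables. We then expand the quantum and stochastic evolutions separately,
controlling both remainders, and show that the leading terms coincide.

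\section{Methodology}

We take a periodic box of length $2\pi$, set $\hbar=2m=1$, and let $\int$ denote
the spatial average. For $f=\sum_kf_ke^{ikx}$ we write $(f,h)=\int\bar fh$ and
\[
\|f\|^2=\sum_k|f_k|^2,\qquad |f|_1=\sum_k|f_k|,\qquad |f|_\infty=\max_k|f_k| .
\]
Let $P$ project onto $|k|\le K$, where $K\ge1$, and put
\[
M=2K+1,\qquad \ell=\ln M,\qquad \lambda=N^{-1/2},\qquad [\sigma]=1+|\sigma| .
\]
With $\psi(x)=\sum_{|k|\le K}a_ke^{ikx}$ and $\cN=\sum_k a_k^\dagger a_k$, the
Hamiltonian is
\begin{equation}
H=H_0+\int\Big(V\psi^\dagger\psi+\frac{g}{2N}\psi^{\dagger2}\psi^2\Big),
\qquad H_0=\sum_kk^2a_k^\dagger a_k . \label{H}
\end{equation}
The nonlinearity $g\propto Ng_{1d}$ is fixed and may have either sign. The real
potential $V(x,t)$ is piecewise continuously differentiable in $t\in[0,T]$ in
the norm $|\cdot|_1$. This includes a harmonic trap restricted to the box,
lattice ramps, and imprinting pulses with a smooth spatial profile.

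Each trajectory, divided by $\sqrt N$, obeys
\begin{equation}
i\partial_tu=P\big(-\partial_x^2u+Vu+g|u|^2u\big). \label{GPE}
\end{equation}
We denote by $\phi(t)$ the solution that starts from a condensate wave function
$\phi_0=P\phi_0$ with $\|\phi_0\|=1$ and $\|\partial_x\phi_0\|\le C$.

Throughout, $C$, $c$ and the constants in $O(\cdot)$ may depend on $T$, $g$,
$V$, the assumed bounds on the initial state, and the orders of the moments and
expansions involved. They never depend on $N$ or $M$, except where we say that
$K$ is fixed.

Equation (\ref{GPE}) conserves the norm, and the energy of $\phi$ changes by at
most the total variation of $V$ in time. Since
$\int|\phi|^4\le C(1+\|\partial_x\phi\|)$, it follows that
\begin{equation}
\sup_x|\phi(x,t)|\le|\phi(t)|_1\le C(1+\|\partial_x\phi(t)\|)\le C. \label{phi}
\end{equation}

\subsection{Initial State Generation in the TWA}

\subsubsection{Fluctuating atom number}

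Let $\cD_t$ be the displacement operator with
$\cD_t^\dagger\psi\cD_t=\psi+\sqrt N\phi(t)$. The initial state is
$\cD_0\rho\cD_0^\dagger$, where the density matrix $\rho$ satisfies
\begin{equation}
\rho\,(-1)^{\cN}=(-1)^{\cN}\rho,\qquad \Tr\rho\,\cN^j\le C_j\quad(j=1,2,\dots).
\label{rho}
\end{equation}
For a centered Gaussian state, Wick's theorem reduces this to a bound on the
depletion $N'=\Tr\rho\,\cN$. Bogoliubov and Hartree--Fock--Bogoliubov states
with bounded depletion are therefore included. We sample
\begin{equation}
u(0)=\phi_0+\lambda\xi, \label{s1}
\end{equation}
where $\xi$ is a centered Gaussian vector with ensemble averages
$\langle\xi_k\xi_l\rangle_e=\Tr\rho\,a_ka_l$ and
$\langle\bar\xi_k\xi_l\rangle_e=\Tr\rho\,a_k^\dagger a_l+\delta_{kl}/2$. For
Gaussian $\rho$ this is the Wigner function. Other states, including those with
a negative Wigner function, are sampled through their second moments only.

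\subsubsection{Fixed atom number}

Suppose in addition that $\rho=|0\rangle\langle0|\otimes\rho_\perp$, where the
first factor is the vacuum of the mode $\phi_0$. We now take as the initial
state the normalized projection of $\cD_0\rho\cD_0^\dagger$ onto exactly $N$
atoms. Examples are $\phi_0^{\otimes N}$ and number-projected Bogoliubov states.
We sample
\begin{equation}
u(0)=\sqrt{1+(1/2-N')/N}\;\phi_0+\lambda\xi_\perp , \label{s2}
\end{equation}
where $\xi_\perp$ is the part of $\xi$ orthogonal to $\phi_0$. Unlike in
Ref.~\cite{rm}, the condensate amplitude is the same in all realizations.
Section \ref{comp} shows that this difference matters for large $M$.

\subsection{Wigner Representation and Symmetric Ordering}

Following Refs.~\cite{isella,rm}, we project the field onto a few mode
functions. With $a(f)=\sum_k\bar f_ka_k$, we consider
\begin{equation}
A=N^{-p}\,a^\dagger(f_1)\cdots a^\dagger(f_p)\,a(h_1)\cdots a(h_p),
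\qquad |f_i|_1,\ |h_i|_1\le1, \label{A}
\end{equation}
where $f_i$ and $h_i$ lie in the range of $P$. The TWA estimator is the
symmetrically ordered symbol
\begin{equation}
A_W(u)=\exp\Big(-\frac{\lambda^2}{2}\sum_k\partial_{u_k}\partial_{\bar u_k}\Big)
\prod_{i=1}^p(u,f_i)(h_i,u). \label{AW}
\end{equation}
It is a polynomial in $\lambda^2$ and in the projections $(u,f_i)$, $(h_i,u)$,
with bounded coefficients. It does not depend on the global phase of $u$.

\subsection{Numerical Implementation}

Equation (\ref{GPE}) is the projected GPE. Split-step codes commonly evaluate
the potential and the nonlinearity on a grid of $M$ points instead. In this
\emph{grid version}, $\int$ in Eq.~(\ref{H}) is the average over the grid, $P$
is trigonometric interpolation, and momentum is conserved modulo $M$. We treat
both versions. Time-stepping and Monte Carlo errors are not included in our
bounds.

\section{Validity Issues}

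\begin{theorem}
Let $\delta=(\ln M)^{12}/N$. There are constants $\delta_0>0$ and $C$ such that,
for either initial state with its sampling rule, $\delta\le\delta_0$ implies
\begin{equation}
\sup_{0\le t\le T}\big|\langle A\rangle_t-\langle A_W(u(t))\rangle_e\big|
\le C\delta^2 . \label{main}
\end{equation}
In the grid version the same holds with $\delta=M^\nu/N$ for every $\nu>0$, with
constants that depend on $\nu$.
\end{theorem}

In the proof we regard $K$, $\phi_0$ and $\rho$ as given and expand in
$\lambda$. The bounds are uniform in these data, which may therefore be chosen
differently for each $N$. We fix a smooth, compactly supported function
$\chi(t)$ equal to one on $[0,T]$. The grid version is treated in
Sec.~\ref{grid}.

\subsection{Quantum Evolution}

We use the displaced frame of Hepp \cite{hepp,rs}. If $U_H$ is the propagator of
$H$, then up to a phase $U(t,s)=\cD_t^\dagger U_H(t,s)\cD_s$ is generated by
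$H_0+W_2+\lambda W_3+\lambda^2W_4$, where
\begin{align*}
W_2&=\int\Big[(V+2g|\phi|^2)\psi^\dagger\psi
 +\frac g2\big(\phi^2\psi^{\dagger2}+\bar\phi^2\psi^2\big)\Big],\\
W_3&=g\int\big(\phi\,\psi^{\dagger2}\psi+\bar\phi\,\psi^\dagger\psi^2\big),
\qquad W_4=\frac g2\int\psi^{\dagger2}\psi^2 .
\end{align*}
We set these operators to zero for $t\notin[0,T]$. A \emph{vertex} will mean a
sum of boundedly many terms $\int f(x,t)\psi^{\dagger m}\psi^n$ with $m,n\le2$,
$|f|\le C$, and $f=0$ for $t\notin[0,T]$. By Eq.~(\ref{phi}), $W_2$, $W_3$ and
$W_4$ are vertices.

Put $Z=\cN+1$. We work with vectors in the domain of every power of $Z$, a
property preserved by all the evolutions below. For a time-dependent vector we
use a norm of Bourgain's type \cite{bourgain},
\[
\|\Psi\|_{(s)}^2=\int_{\mathbb R} d\sigma\,[\sigma]^{2s}
\Big\|\int_{\mathbb R} dt\,e^{-i\sigma t}e^{itH_0}\Psi(t)\Big\|^2 .
\]

\begin{lemma}\label{smooth}
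Let $W$ and $W'$ be vertices and $j\in\mathbb Z$.

(a) $\|Z^jW\Psi\|_{(-1/3)}\le C\|Z^{j+2}\Psi\|_{(1/3)}$.

(b) If $i\partial_t\Psi=(H_0+W)\Psi+F$, with $F=0$ outside $[0,T]$, then
\[
\|Z^j\chi\Psi\|_{(2/3)}\le
C\sup_t\|Z^{j+4}\Psi\|+C\|Z^jF\|_{(-1/3)} .
\]

(c) Suppose in addition that $W$ is Hermitian, that the propagator $U_W$ of
$H_0+W$ obeys $\|Z^jU_W(t,s)Z^{-j}\|\le B$ for all $s,t$, that $F=W'\Psi'$, and
that $\Psi(s)=0$ for some $s\in[0,T]$. Then
$\sup_t\|Z^j\Psi\|\le CB\|Z^{j+6}\chi\Psi'\|_{(1/3)}$.
\end{lemma}

\begin{proof}
(a) In the $n$-atom sector, $\psi(x)^2\Psi$ has components
$\sqrt{n(n-1)}\sum_{k_1,k_2}e^{i(k_1+k_2)x}\Psi(k_1,\dots,k_n)$. Apply
Plancherel's theorem in $x$ and $t$, and the Cauchy--Schwarz inequality in the
relative momentum $r=k_1-k_2$. This gives
\begin{equation}
\int dt\int\|\psi(x)^2\Psi\|^2\le
C\Big(\sup_\sigma\sum_{r\in\mathbb Z}[\sigma+r^2/2]^{-2/3}\Big)
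\|Z\Psi\|_{(1/3)}^2 . \label{trace}
\end{equation}
The supremum is finite, because $|r^2-R^2|\ge(|r|-R)^2$ for $R\ge0$. The same
bound is immediate with $\psi(x)$ or $1$ in place of $\psi(x)^2$. Hence
$|\int dt\,(\Psi',W\Psi)|\le C\|Z\Psi'\|_{(1/3)}\|Z\Psi\|_{(1/3)}$. Each term of
$W$ changes $\cN$ by a fixed amount, at most two, so powers of $Z$ can be moved
through it. Duality gives (a).

(b) We have $(i\partial_t-H_0)\chi\Psi=i\dot\chi\Psi+W\chi\Psi+F$. By (a),
\[
\|Z^j\chi\Psi\|_{(2/3)}\le C\sup_t\|Z^j\Psi\|
+C\|Z^{j+2}\chi\Psi\|_{(1/3)}+C\|Z^jF\|_{(-1/3)} .
\]
The Cauchy--Schwarz inequality gives
$\|Z^{j+2}\chi\Psi\|_{(1/3)}^2\le
\|Z^j\chi\Psi\|_{(2/3)}\|Z^{j+4}\chi\Psi\|_{(0)}$. The first factor is finite
for finite $K$ and can be absorbed on the left.

(c) For a unit vector $\Upsilon$ put $Y(r)=U_W(r,t)Z^j\Upsilon$. Then
$\|Z^{-j}Y(r)\|\le B$, so (b) gives $\|Z^{-j-4}\chi Y\|_{(1/3)}\le CB$.
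Duhamel's formula reads $(\Upsilon,Z^j\Psi(t))=-i\int_s^tdr\,(Y,W'\Psi')$. The
restriction of $W'$ to the times between $s$ and $t$ is again a vertex, and (a)
completes the proof.
\end{proof}

\begin{lemma}\label{weights}
Let $U_0$ be the propagator of $H_0+W_2$. For integers $j\ge0$,
\[
\|Z^jU_0(t,s)Z^{-j}\|\le C,\qquad \|Z^jU(t,s)Z^{-j}\|\le CN^j .
\]
\end{lemma}

\begin{proof}
The operator $U_H$ commutes with $\cN$, and
$\cD_t^\dagger\cN\cD_t=\cN+\sqrt N(a(\phi)+a^\dagger(\phi))+N$. Thus
$(\cN+N)^jU(\cN+N)^{-j}$ is bounded by $C$, which gives the second estimate.

For the first, write $U_0^\dagger aU_0=\mathsf ua+\mathsf va^\dagger$, where
$\mathsf{uu}^\dagger=1+\mathsf{vv}^\dagger$. Gronwall's inequality bounds the
operator norms of $\mathsf u$ and $\mathsf v$. The matrices
$\alpha=\mathsf{uv}^T$ and $\gamma=\mathsf{vv}^\dagger$ vanish at $t=s$ and obey
\[
i\dot\alpha=\mathsf h\alpha+\alpha\mathsf h^T+\mathsf b\gamma^T+\gamma\mathsf b+\mathsf b,
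\qquad
i\dot\gamma=\mathsf h\gamma-\gamma\mathsf h+\mathsf b\bar\alpha-\alpha\bar{\mathsf b}.
\]
Here $\mathsf h=P(-\partial_x^2+V+2g|\phi|^2)P$ and
$\mathsf b_{kl}=g(\phi^2)_{k+l}$. Apart from the kinetic energy, all
coefficients are bounded operators. For fixed $k+l$, each value of $k^2+l^2$
occurs at most twice. Bessel's inequality therefore bounds the source term:
\begin{equation}
\sum_{k,l}\Big|\int_s^tdr\,e^{i(k^2+l^2)r}\mathsf b_{kl}(r)\Big|^2
\le C\int_0^Tdr\,\|\phi^2\|^2\le C. \label{bessel}
\end{equation}
Gronwall's inequality in the Hilbert--Schmidt norm gives
$\|\alpha\|_{\rm HS}\le C$. Since $\|\mathsf u^{-1}\|\le1$, also
$\|\mathsf v\|_{\rm HS}\le C$.

Consequently $U_0^\dagger ZU_0$ is the sum of a bounded constant, the second
quantization of a bounded one-body operator, and pair terms with
Hilbert--Schmidt kernels. Each of these is bounded relative to $Z$ and changes
$\cN$ by at most two. Taking the $j$th power proves the claim.
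\end{proof}

We say that an operator $B_\lambda$ \emph{has an expansion} if there are
$\lambda$-independent operators $B_m$ with the following properties. First,
$B_m$ multiplies the parity $(-1)^{\cN}$ by $(-1)^m$. Second, for all $n,j\ge0$
there is a $J$, depending only on $n$ and $j$, with
\[
\|Z^jB_nZ^{-J}\|\le C,\qquad
\Big\|Z^j\Big(B_\lambda-\sum_{m\le n}\lambda^mB_m\Big)Z^{-J}\Big\|
\le C\lambda^{n+1}.
\]
Products of such operators also have expansions.

\begin{lemma}\label{expand}
$U(t,s)$ has an expansion, uniformly for $s,t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\Psi_0=U_0(t,s)\Psi$ and $\Psi_{-1}=0$. For $n\ge1$ define
\[
i\partial_t\Psi_n=(H_0+W_2)\Psi_n+W_3\Psi_{n-1}+W_4\Psi_{n-2},\qquad\Psi_n(s)=0 .
\]
These vectors have the required parities. By induction, Lemmas \ref{smooth} and
\ref{weights} give
$\sup_t\|Z^j\Psi_n\|+\|Z^j\chi\Psi_n\|_{(2/3)}\le C\|Z^J\Psi\|$.

The remainder $U\Psi-\sum_{m\le n}\lambda^m\Psi_m$ vanishes at $t=s$. It solves
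the full equation with the source
$\lambda^{n+1}(W_3\Psi_n+W_4\Psi_{n-1}+\lambda W_4\Psi_n)$. By Lemma
\ref{smooth}(c) with $B=CN^j$, its norm with weight $Z^j$ is at most
$C\lambda^{n+1-2j}\|Z^J\Psi\|$. Use this with $n+2j$ in place of $n$, and bound
the additional terms of the sum separately.
\end{proof}

The operator $\cD_t^\dagger A\cD_t$ is a polynomial in $\lambda$ and has an
expansion. Hence so do $\hat A=U(0,t)\cD_t^\dagger A\cD_tU(t,0)$ and its
adjoint. For a fluctuating atom number, $\langle A\rangle_t=\Tr\rho\hat A$. By
Eq.~(\ref{rho}) the odd orders vanish, so
\begin{equation}
\langle A\rangle_t=q_0+\lambda^2q_2+O(\lambda^4), \label{Q}
\end{equation}
with $q_0$ and $q_2$ independent of $\lambda$.

\subsection{Projection onto a Fixed Atom Number}\label{fixed}

Let $\Pi$ be the projector onto $N$ atoms, conjugated by $\cD_0$. Since $A$ and
$H$ conserve $\cN$,
\[
\langle A\rangle_t=\omega(\hat A),\qquad
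\omega(B)=\Tr(\rho B\Pi)/\Tr(\rho\Pi).
\]
As in Ref.~\cite{rs}, we write the projector as an average over phase rotations.
With the angle $\lambda s$ and $z=(e^{i\lambda s}-1)/\lambda$, this gives
\begin{align*}
\Pi\,|0\rangle\otimes\Psi_\perp&=\frac\lambda{2\pi}\sum_m|m\rangle\otimes
\int_{-\pi/\lambda}^{\pi/\lambda}ds\,F_m(\lambda,s)\,
e^{i\lambda s\cN_\perp}\Psi_\perp,\\
F_m&=\exp\big[\lambda^{-2}(e^{i\lambda s}-1-i\lambda s)\big]\,z^m/\sqrt{m!}\, ,
\end{align*}
where $\cN_\perp$ counts the atoms orthogonal to $\phi_0$.

We have $|F_m|=e^{-|z|^2/2}|z|^m/\sqrt{m!}\le1$, and therefore
$|z|^r|F_m|\le(m+r)^{r/2}$ for integers $r\ge1$. Also $|z|\ge2|s|/\pi$ when
$|\lambda s|\le\pi$. Differentiation in $\lambda$ produces only polynomial
factors in $s$ and $m$:
\[
|\partial_\lambda^kF_m|\le C[s]^{3k}(m+1)^k\max_{m'\le m}|F_{m'}| .
\]
Each derivative is thus bounded by any negative power of $[s]$ times a
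polynomial in $m$.

We may therefore Taylor expand under the integral and extend the integration to
$\mathbb R$. For sufficiently large $j$, this expands $\lambda^{-1}Z^{-j}\Pi$ on
the range of $\rho$, with bounded coefficients and remainder $O(\lambda^4)$.
Since $F_m(-\lambda,-s)=(-1)^mF_m(\lambda,s)$, the term of order $\lambda^k$
multiplies the parity by $(-1)^k$. The leading $m=0$ coefficient is
$(2\pi)^{-1/2}$, independently of $\cN_\perp$.

Combining this with the expansion of $\hat A^\dagger$ proves Eq.~(\ref{Q}) for a
fixed, sufficiently large atom number. It also shows that $\omega$ is bounded as
$\lambda\to0$ on each polynomial in the field operators, and that
$\omega(B_\perp)=\Tr\rho_\perp B_\perp+O(\lambda)$ if the polynomial $B_\perp$
involves only the orthogonal modes.

\subsection{Stochastic Trajectories}

Put $v=e^{2igt\|u\|^2}u$ and $y_k=e^{ik^2t}v_k$. The phase factor removes the
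collisions in which a momentum is unchanged, as in
Refs.~\cite{bourgain,christ,gh}. Equation (\ref{GPE}) becomes
\begin{align}
i\dot y_k&=\sum_le^{i(k^2-l^2)t}V_{k-l}y_l+gQ(y,y,y)_k, \label{yeq}\\
Q(y,y',y'')_k&=\sum_{p,q\ne0}e^{2ipqt}\,y_{k+p}\,\bar y'_{k+p+q}\,y''_{k+q}
-y_k\bar y'_ky''_k ,\nonumber
\end{align}
with all mode indices in $[-K,K]$. We measure all modes by one common spectral
envelope. With $\hat y_k$ the Fourier transform in time, let
\[
y^\sharp(\sigma)=\max_k|\hat y_k(\sigma)|,\qquad
\|y\|_s=\big\|[\sigma]^sy^\sharp\big\|_{L^2},\qquad b=\frac12+\frac1{4\ell}.
\]
This choice of $b$ gives $\|[\sigma]^{-b}\|_{L^2}\le C\ell^{1/2}$ and
$M^{b-1/2}=e^{1/4}$.

\begin{lemma}\label{env}
(a) $\sup_t|y(t)|_\infty\le C\ell^{1/2}\|y\|_b$.

(b) If $|y(t)|_\infty+|\dot y(t)|_\infty\le1$, then $\|\chi y\|_b\le C\ell^{1/2}$.

(c) For $I(t)=\int_0^tF$, both $\sup_{[0,T]}|I|_\infty$ and $\|\chi I\|_b$ are
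at most $C\ell^{1/2}\|F\|_{b-1}$.

(d) $\|Q(y,y',y'')\|_{b-1}\le C\ell^{7/2}\|y\|_b\|y'\|_b\|y''\|_b$.
\end{lemma}

\begin{proof}
(a) Use Fourier inversion and the Cauchy--Schwarz inequality.

(b) Integration by parts gives $(\chi y)^\sharp\le C/[\sigma]$. Summing
Plancherel's identity over $k$ gives $\|\chi y\|_1^2\le CM$. Use the first bound
for $|\sigma|\le M$ and the second for $|\sigma|>M$. Then
$\|\chi y\|_b^2\le CM^{2b-1}\ell+CM^{2b-2}M\le C\ell$.

(c) For $t\in[0,T]$ we have $|\int_0^te^{i\sigma's}ds|\le C/[\sigma']$. The
Fourier transform of $\chi(t)\int_0^te^{i\sigma's}ds$ is
$(\hat\chi(\sigma-\sigma')-\hat\chi(\sigma))/i\sigma'$, which is bounded by
$C[\sigma']^{-1}([\sigma-\sigma']^{-3}+[\sigma]^{-3})$. These bounds are
independent of $k$ and so pass to the envelope. Young's inequality and
$\int F^\sharp[\sigma]^{-1}d\sigma\le C\ell^{1/2}\|F\|_{b-1}$ give both claims.

(d) On $\mathbb R$ or $\mathbb Z$, and for $|s|\le b$,
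\begin{equation}
\|[\sigma]^s(f*h)\|_2\le C\ell^{1/2}\|[\sigma]^sf\|_2\,\|[\sigma]^bh\|_2 .
\label{prod}
\end{equation}
For $s=b$ this follows from
$[\sigma_1+\sigma_2]^b\le[\sigma_1]^b+[\sigma_2]^b$ and Young's inequality. The
case $s=-b$ follows by duality, and the others by interpolation.

Let $E$ be the convolution of $y^\sharp(\sigma)$, $y'^\sharp(-\sigma)$ and
$y''^\sharp(\sigma)$. By Eq.~(\ref{prod}),
$\|[\sigma]^bE\|_2\le C\ell\|y\|_b\|y'\|_b\|y''\|_b$. Moreover
\[
Q^\sharp(\sigma)\le C\sum_{n\in\mathbb Z}R(n)E(\sigma-n),
\]
where $R(0)=1$ and, for $n\ne0$, $R(n)$ counts the pairs with $|p|,|q|\le2K$ and
$2pq=n$. Apply Eq.~(\ref{prod}) with $s=b-1$ on each lattice
$\sigma_0+\mathbb Z$, square, and integrate over $\sigma_0\in[0,1)$. This gives
\begin{equation}
\|Q\|_{b-1}\le C\ell^{3/2}\kappa\,\|y\|_b\|y'\|_b\|y''\|_b,\qquad
\kappa^2=\sum_nR(n)^2[n]^{2b-2}. \label{kappa}
\end{equation}
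Let $d(m)$ be the number of divisors of $m$, so that $R(\pm2m)\le2d(m)$. On
checking prime powers, $d(m)^2$ is at most the number of ordered factorizations
of $m$ into four factors. Hence
\[
\kappa^2\le C\sum_{m\le M^2}\frac{d(m)^2}{m}
\le C\Big(\sum_{m\le M^2}\frac1m\Big)^4\le C\ell^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{series}
There is a constant $C_0\ge1$ with the following property. For any vector $\xi$,
let $u(0)=\phi_0+\lambda\xi$ and
\[
\theta=C_0\lambda\,\ell^{11/2}(1+|\xi|_\infty).
\]
If $\theta\le1/2$, then $v=\sum_{n\ge0}\lambda^nv_n$ on $[0,T]$. Here
$v_0=e^{2igt}\phi$, and for $n\ge1$ the term $v_n$ is a $\lambda$-independent
homogeneous polynomial of degree $n$ in $\xi,\bar\xi$ with
$|v_n|_\infty\le(C_0\ell^{11/2}|\xi|_\infty)^n$.
\end{lemma}

\begin{proof}
In this proof subscripts label orders in $\lambda$. Let $y_0$ be the solution of
Eq.~(\ref{yeq}) for $\xi=0$, and let $\dot y=L(t)y$ be the linearization about
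it. Equation (\ref{phi}) and Young's inequality give
$|Ly|_\infty\le C|y|_\infty$ and $|\dot y_0|_\infty\le C$. Outside $[0,T]$ we set
$L=0$ and continue $y_0$ as a constant.

Let $y_1$ solve the linearized equation with initial value $\xi$. After
multiplying $y_0$ and $y_1$ by $\chi$, Lemma \ref{env}(b) gives
\[
\|y_0\|_b\le C\ell^{1/2},\qquad\|y_1\|_b\le C\ell^{1/2}|\xi|_\infty .
\]

To solve $\dot y=Ly+F$ with $y(0)=0$ on $[0,T]$, put $y=\chi(I+\tilde y)$, where
$I=\int_0^tF$, $\dot{\tilde y}=L(I+\tilde y)$ and $\tilde y(0)=0$. Gronwall's
inequality bounds $|\tilde y|_\infty+|\dot{\tilde y}|_\infty$ by
$C\sup_{[0,T]}|I|_\infty$. Lemma \ref{env}(b,c) then gives
$\|y\|_b\le C\ell\|F\|_{b-1}$. The order-one part of the dynamics thus costs
only one factor of $\ell$.

For $n\ge2$, define $y_n$ by this construction with
$F=-ig\sum Q(y_i,y_j,y_k)$, summed over $i+j+k=n$ with $0\le i,j,k<n$. By Lemma
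\ref{env}(d),
\[
\|y_n\|_b\le C\ell^5\sum_{i+j=n}\|y_i\|_b\|y_j\|_b
+C\ell^{9/2}\sum_{i+j+k=n}\|y_i\|_b\|y_j\|_b\|y_k\|_b ,
\]
where all indices are now positive. Put $x_n=C_1\ell^5\|y_n\|_b$ with $C_1$
large. Then $x_n\le\sum x_ix_j+\sum x_ix_jx_k$. Hence $x_n\le c_nx_1^n$, where
$c_n\le C^n$ are the Taylor coefficients of the analytic solution of
$x=s+x^2+x^3$ near $s=0$.

Since $x_1\le C\ell^{11/2}|\xi|_\infty$, Lemma \ref{env}(a) gives the stated
bound. The series converges uniformly and solves the finite system (\ref{yeq}),
whose solution is unique.
\end{proof}

We insert this series into $A_W(u)=A_W(v)$ and call the coefficient of
$\lambda^n$ $G_n(\xi)$. It is a polynomial with $G_n(-\xi)=(-1)^nG_n(\xi)$ and
$|\lambda^nG_n|\le C(n+1)^{2p}\theta^n$. When $\theta>1/2$ we use instead norm
conservation, which gives $|A_W|\le C(2+\|\xi\|)^{2p}$. For every $\xi$,
therefore,
\begin{equation}
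\Big|A_W(u(t))-\sum_{n\le3}\lambda^nG_n(\xi)\Big|
\le C\theta^4+C\,\mathbf 1_{\theta>1/2}\,(2+\|\xi\|)^{2p}. \label{rem}
\end{equation}

The components of the sampled noise are Gaussian with bounded variance, so
${\rm Prob}(|\xi|_\infty>s)\le CMe^{-cs^2}$. This gives
$\langle\theta^4\rangle_e\le C\lambda^4\ell^{24}=C\delta^2$. For small
$\delta_0$, the event $\theta>1/2$ requires $|\xi|_\infty^2\ge c\ell/\delta$. By
the Cauchy--Schwarz inequality, the last term of Eq.~(\ref{rem}) has mean at
most $CM^{p+1/2}e^{-c\ell/\delta}\le C\delta^2$. The odd terms average to zero,
so the rule (\ref{s1}) yields
\begin{equation}
\langle A_W\rangle_e=G_0+\lambda^2\langle G_2(\xi)\rangle_e+O(\delta^2).
\label{T1}
\end{equation}

For the rule (\ref{s2}), replace $\xi$ by $\xi_\perp+\lambda\mu\phi_0$, where
$\mu=(1/2-N')/2+O(\lambda^2)$. For $n\le3$, the coefficients of
$\lambda^nG_n(\xi_\perp+s\phi_0)$ as a polynomial in $s$ are bounded by a
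constant times its maximum on $|s|\le1$, and hence by $C\theta^n$. The terms of
total order four or more in $\lambda$ are thus $O(\theta^4)$. Those of order one
and three are odd in $\xi_\perp$. We obtain
\begin{equation}
\langle A_W\rangle_e=G_0+\lambda^2\Big[\langle G_2(\xi_\perp)\rangle_e
+\tfrac12\big(\tfrac12-N'\big)G_1(\phi_0)\Big]+O(\delta^2). \label{T2}
\end{equation}

\subsection{Matching the Expansions}

It remains to show that $q_0$ and $q_2$ in Eq.~(\ref{Q}) equal the coefficients
in Eqs.~(\ref{T1}) and (\ref{T2}). These are identities between
$\lambda$-independent numbers, so we may now fix $K$ and let $\lambda\to0$. The
calculation is of the kind made in Ref.~\cite{sinatra}.

Because $A_W$ ignores the global phase, we may compute $G_n$ from
$e^{ig\lambda^2Mt}u=\phi+\lambda w_1+\lambda^2w_2+\cdots$. With
$\mathcal Lw=P[(-\partial_x^2+V+2g|\phi|^2)w+g\phi^2\bar w]$,
\[
i\dot w_1=\mathcal Lw_1,\qquad
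i\dot w_2=\mathcal Lw_2+gP\big[2\phi(|w_1|^2-M/2)+\bar\phi w_1^2\big],
\]
where $w_1(0)=\xi$ and $w_2(0)=0$. By Lemma \ref{expand}, the Heisenberg field
has the expansion $U(0,t)\psi U(t,0)=\hat w_1+\lambda\hat w_2+\cdots$. Its
equation of motion gives
\[
i\partial_t\hat w_1=\mathcal L\hat w_1,\qquad
i\partial_t\hat w_2=\mathcal L\hat w_2
+gP\big[2\phi\,\hat w_1^\dagger\hat w_1+\bar\phi\,\hat w_1^2\big].
\]
Since $[\hat w_1(x),\hat w_1^\dagger(x)]=M$, the operators $\hat w_1$ and
$\hat w_2$ are the symmetrically ordered versions of $w_1$ and $w_2$ under
$\xi_k\to a_k$. Symmetrically reordering $\hat w_1^\dagger(f)\hat w_1(h)$
produces exactly the $\lambda^2$ term of Eq.~(\ref{AW}). Therefore
\begin{equation}
\hat A=G_0+\lambda\hat G_1+\lambda^2\hat G_2+O(\lambda^3), \label{op}
\end{equation}
where $\hat G_n$ is the symmetrically ordered version of $G_n$. The polynomial
$G_2$ is quadratic, so $\Tr\rho\,\hat G_2=\langle G_2\rangle_e$. This proves the
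theorem for a fluctuating atom number.

For a fixed atom number, write $\xi=\zeta\phi_0+\xi_\perp$ and
$X=\zeta+\bar\zeta$. By phase invariance, the estimator depends on the initial
field only through $|1+\lambda\zeta|^2=1+\lambda X+\lambda^2|\zeta|^2$ and
$\lambda\xi_\perp e^{-i\arg(1+\lambda\zeta)}$. Up to terms odd in $\xi_\perp$,
it follows that
\[
G_1=\Gamma X,\qquad G_2=G_2(\xi_\perp)+\Gamma|\zeta|^2+\Gamma'X^2,
\]
with constants $\Gamma=G_1(\phi_0)/2$ and $\Gamma'$. The odd terms vanish under
$\omega$, because $\rho$ and $\Pi$ commute with $(-1)^{\cN_\perp}$.

The number constraint reads $(\hat X+\lambda\cN)\Pi=0$, and
$\rho\,a^\dagger(\phi_0)=0$. Together with Sec.~\ref{fixed}, these give
\[
\omega(\hat X)=-\lambda N'+O(\lambda^2),\qquad
\omega(\hat X^2)=O(\lambda),\qquad
\omega\big(a^\dagger(\phi_0)a(\phi_0)+\tfrac12\big)=\tfrac12 .
\]
Applying $\omega$ to Eq.~(\ref{op}) yields $q_0=G_0$ and
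$q_2=\langle G_2(\xi_\perp)\rangle_e+\Gamma(1/2-N')$. This agrees with
Eq.~(\ref{T2}) and completes the proof for the projected GPE.

\subsection{Spatial Grid}\label{grid}

Young's inequality and Eq.~(\ref{phi}) also hold on the grid. Exact momentum
conservation was otherwise used only in Eqs.~(\ref{trace}) and (\ref{bessel})
and in the count $R(n)$. In the first two, a total momentum given modulo $M$ has
at most two integer values, which only changes the constants.

In $Q$ the middle index becomes $k+p+q-jM$ with $j\in\{0,\pm1\}$. The frequency
$2pq$ is replaced by
\[
2(p-jM)(q-jM)-2jMk-j^2M^2 ,
\]
whose modulus is at most $M^2$. The two factors do not vanish, since
$0<|p|,|q|<M$. For each $k$, a given frequency therefore occurs at most
$6\max_{m\le4M^2}d(m)$ times.

The standard bound $d(m)\le C_\nu m^\nu$, valid for every $\nu>0$, shows that
Eq.~(\ref{kappa}) holds with $\kappa\le C_\nu M^\nu$ for every $\nu>0$. In Lemma
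\ref{series}, $\ell^{11/2}$ is replaced by $\ell^{7/2}\kappa$. Thus $\delta$
becomes $\ell^8\kappa^2/N$, and the theorem follows on renaming $\nu$.
\hfill$\square$

\section{Applications}

\subsection{Atom Number Squeezing}

Define the population of a lattice site by projection onto a fixed number of
orthonormal modes, $\hat n_i=\sum_ja^\dagger(f_{ij})a(f_{ij})$ with
$|f_{ij}|_1\le C$. The squeezing parameter considered in Ref.~\cite{rm} is
\[
S=[\Delta(\hat n_1-\hat n_2)]^2\,\frac{n_1+n_2}{4n_1n_2},
\qquad n_i=\langle\hat n_i\rangle .
\]
After normal ordering, $\hat n_i/N$ and $\hat n_i\hat n_j/N^2$ are bounded
linear combinations of observables (\ref{A}). The theorem bounds the errors of
the populations by $CN\delta^2$ and that of the variance by $CN^2\delta^2$. If
$n_1,n_2\ge cN$ and $\delta$ is small enough, then
\[
|S_{\rm TWA}-S|\le C(\ln M)^{24}/N
\]
throughout a lattice ramp. The error vanishes when $M$ grows as any power of
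$N$. The same conclusion holds on the grid, on choosing $\nu$ small.

\subsection{Continuum Gas}

Because the cut-off may be very large, we can also compare the TWA with the
Lieb--Liniger gas \cite{ll} in the potential $V$, that is, with Eq.~(\ref{H})
for $K=\infty$. Take $g\ge0$ and a fixed-$N$ initial state as above, with
$\langle H_0\rangle\le CN$. We regard it as a continuum state whose modes
$|k|>K$ are empty. Let $\Psi$ and $\Psi^K$ be its continuum and projected
evolutions, after purification if the state is mixed.

Let $\mathsf R$ denote restriction to $x_1=x_2$. The Cauchy--Schwarz inequality
at fixed $k_1+k_2$ gives, for any wave function $\Psi'$,
\[
\|\mathsf R\Psi'\|^2+K\|\mathsf R(1-P_1P_2)\Psi'\|^2
\le C\big(\Psi',(1+k_1^2+k_2^2)\Psi'\big).
\]
In particular the initial energy is $O(N)$. It remains so, and since $g\ge0$ the
kinetic energy per atom stays bounded in both evolutions. The kinetic terms
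cancel in the derivative of $(\Psi,\Psi^K)$, leaving
\[
\frac d{dt}\|\Psi-\Psi^K\|^2\le CN\Big(\|(1-P_1)\Psi\|
+\|\mathsf R(1-P_1P_2)\Psi\|\,\|\mathsf R\Psi^K\|\Big)\le CNK^{-1/2}.
\]
On the $N$-atom space $\|A\|\le1$, so the two expectation values differ by at
most $CN^{1/2}K^{-1/4}$. Choosing $K=N^{10}$, which we have not optimized, the
theorem gives for large $N$
\begin{equation}
\big|\langle A\rangle_t^{\rm continuum}-\langle A_W(u(t))\rangle_e\big|
\le C(\ln N)^{24}/N^2 .
\end{equation}
The TWA thus captures the entire $1/N$ correction to the continuum mean-field
dynamics.

\section{Comparisons}\label{comp}

Sinatra, Lobo and Castin \cite{sinatra} established the agreement of the TWA
with Bogoliubov theory at fixed $M$ and arrived at the condition $M<N$.
Polkovnikov \cite{polk} derived the quantum corrections to the TWA as a formal
series, which begins at order $N^{-2}$. Equation (\ref{main}) attains this order
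up to logarithms, with a controlled remainder and for exponentially more modes.

The sampling rule is important. Ruostekoski and Martin \cite{rm} fix the atom
number by subtracting the sampled excited-state population from the condensate
in every realization. For an ideal condensate their rule is
$|\beta_0|^2=N+1/2-\sum_{q\ne0}(|\beta_q|^2-1/2)$, which has variance $(M-1)/4$.
The symbol of $a_0^{\dagger2}a_0^2$ is $|\beta_0|^4-2|\beta_0|^2+1/2$. The
estimate of $a_0^{\dagger2}a_0^2/N^2$ is therefore wrong by $(M-2)/4N^2$ already
at $t=0$. With Eq.~(\ref{s2}) the error is $-1/4N^2$ for every $M$. This example
also shows that the power $N^{-2}$ in the theorem cannot be improved.

The restriction to number-conserving observables is needed in our proof. For
vacuum noise, the variance of the phase $2gt\|u\|^2$ that we removed contains
the term $g^2t^2M/N^2$.

On the quantum side, the mean-field limit for the 1d contact interaction was
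treated in Refs.~\cite{ab,rosenzweig}, and expansions to all orders for bounded
pair potentials in Ref.~\cite{bpps}. Lemma \ref{expand} uses the same
perturbative recursion for the contact interaction, uniformly in the cut-off.
The use of dispersive smoothing to handle singular pair potentials appears in
Ref.~\cite{fks}.

On the classical side, Christ \cite{christ} and Gr\"unrock and Herr \cite{gh}
solved the phase-renormalized equation for Fourier coefficients in $l^p$ with
$p<\infty$. Lemma \ref{series} is a quantitative counterpart at $p=\infty$,
around an arbitrary trapped condensate. A recent preprint \cite{deya} reports
convergence of the projected equations for pure white noise and $V=0$. It relies
on integrability and makes no comparison with quantum dynamics.

We have not proved a bound that is completely independent of $M$, and the power
of the logarithm is not optimized. The constants grow with time and with the
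size of the system in healing lengths. The theorem is thus a statement about
scaling and does not supply a numerical error bar for a given experiment. It
does not address long-time thermalization \cite{sinatra}, quasi-condensate
sampling, or the tracking of soliton positions in individual trajectories.

\end{document}
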